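\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ud}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}
\title{A short proof of the concentration estimate for the Adams functional
and of the existence of extremals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the upper bound of de Oliveira and Macedo for the
Adams functional along concentrated sequences in
$W^{m,n/m}_{\mathcal N}(\Omega)$. A single argument covers all orders
$1\le m<n$. The underlying estimate of Carleson--Chang type is proved in full,
from H\"older's inequality, the inequality $1+\ln x\le x$ and Taylor's formula.
Testing with one power function, we then obtain extremals for the second order
Adams inequality on balls, under Navier boundary conditions, for $n\ge60$. The
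original result required $n\ge104$.
\end{abstract}

\noindent 2020 Mathematics Subject Classification: 46E35, 35J30, 26D15, 35B33.

\noindent Key words: Adams inequality, Carleson--Chang estimate, Concentration
level, Extremals.

\section{Introduction}

Let $\Omega\subset\mathbb R^n$ be a smooth bounded domain and let $m$ be an
integer with $1\le m<n$. Throughout the paper
\[
p=\frac nm,\qquad q=\frac p{p-1}=\frac n{n-m}.
\]
The symbol $\nabla^m u$ stands for $\Delta^{m/2}u$ when $m$ is even and for
$\nabla\Delta^{(m-1)/2}u$ when $m$ is odd. We work in the space
\[
W^{m,p}_{\mathcal N}(\Omega)=\{u\in W^{m,p}(\Omega):\
\Delta^ju\in W^{1,p}_0(\Omega)\ \mbox{ for }0\le j<m/2\},
\]
with the Adams functional
\[
J(u)=\int_\Omega e^{\beta_0|u|^q}\ud x .
\]
Here, with $\omega_{n-1}$ the area of the unit sphere of $\mathbb R^n$,
\begin{equation}\label{beta}
\beta_0=\frac n{\omega_{n-1}}\,b_m^q,\qquad
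b_m=\pi^{\frac n2}2^m\times
\begin{cases}
\Gamma(\frac{m+1}2)/\Gamma(\frac{n-m+1}2), & m\mbox{ odd},\\[2pt]
\Gamma(\frac m2)/\Gamma(\frac{n-m}2), & m\mbox{ even}.
\end{cases}
\end{equation}
The functional $J$ is bounded under the constraint $\|\nabla^mu\|_p\le1$, and
$\beta_0$ is the largest constant with this property. This is due to Moser
\cite{Moser} for $m=1$, to Adams \cite{Adams} in $W^{m,p}_0(\Omega)$, and to
Tarsi \cite{Tarsi} in $W^{m,p}_{\mathcal N}(\Omega)$.

To decide whether the supremum is attained, one needs to know how large $J$ can
be along sequences that lose compactness. Our main purpose is to give a simple
proof of the following theorem of de Oliveira and Macedo
\cite[Theorem 1.1]{OM}. As usual, $\psi=\Gamma'/\Gamma$ and $\gamma$ is Euler's
constant.

\begin{theorem}\label{thm1}
Let $1\le m<n$ and let $(u_i)\subset W^{m,p}_{\mathcal N}(\Omega)$ satisfy
$\|\nabla^mu_i\|_p\le1$. Suppose that $(u_i)$ concentrates at a point
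$x_0\in\overline\Omega$, in the sense that
\begin{equation}\label{conc}
\int_{\Omega\setminus B_r(x_0)}|\nabla^mu_i|^p\ud x\to0
\quad\mbox{for every } r>0.
\end{equation}
Then
\begin{equation}\label{level}
\limsup_{i\to\infty}J(u_i)\le|\Omega|\left(1+e^{\psi(\frac nm)+\gamma}\right).
\end{equation}
More generally, \eqref{level} holds if \eqref{conc} is replaced by the
assumption that $u_i\to0$ in measure.
\end{theorem}

In particular, the theorem applies to sequences in $W^{m,p}_0(\Omega)$.

A bound of this kind yields an extremal as soon as some admissible function
exceeds it. Carleson and Chang \cite{CC} introduced this scheme for $m=1$ on
balls, and Flucher \cite{Flucher} and Lin \cite{Lin} treated general domains.
For higher order results with $n=2m$ and Dirichlet conditions, see Lu and Yang
\cite{LY} and DelaTorre and Mancini \cite{DM}. The next theorem was proved in
\cite[Theorem 1.3]{OM} for $n\ge104$.

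\begin{theorem}\label{thm2}
Let $m=2$, $n\ge60$, and let $\Omega=B_R$ be a ball. Then the supremum
\[
S=\sup\left\{J(u):\ u\in W^{2,\frac n2}_{\mathcal N}(B_R),\
\|\Delta u\|_{\frac n2}\le1\right\}
\]
is attained.
\end{theorem}

Let us compare our proofs with earlier ones. In \cite{OM} the problem is moved
to the half-line by Talenti's comparison theorem, iterated as in \cite{GGS}, and
by weighted Hardy inequalities of first and second order. The concentration
hypothesis is followed through each stage, with the help of compactness
arguments. The constant $e^{\psi(p)+\gamma}$ then comes from a lemma of Carleson
and Chang \cite{CC} and Hudson and Leckband \cite{HL}, which is quoted without
proof. That lemma is stated in \cite{OM} for $p\ge2$, that is, for $n\ge2m$,
although \cite{HL} studies the one-dimensional problem for every $p>1$.

We keep the passage to the half-line, but carry it out by one first order
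recursion valid for all $m$. We then use a tail estimate which is uniform over
all admissible functions (Theorem~\ref{tail}), so that concentration never has
to be followed through the symmetrization. The main simplification is the direct
proof of this estimate, for all $p>1$. The integral is essentially carried by a
set on which the function is almost constant, and on such a set one elementary
inequality gives the constant $e^{\psi(p)+\gamma}$.

The ingredients of that proof have precedents. The threshold $t-2\ln t$ is taken
from \cite{CC}. The fact that H\"older's inequality can be almost sharp only on
a short interval underlies the lemmas of Moser \cite{Moser} and Adams
\cite{Adams}. Our use of $1+\ln x\le x$ is an instance of the Gibbs variational
principle, familiar from the duality between the Onofri and logarithmic
Hardy--Littlewood--Sobolev inequalities \cite{Beckner,CL}. The closest work is
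that of Li and Sun \cite{LS}. They combine the Gibbs principle with monotone
transport and Legendre duality to obtain an exact dual of Moser's
one-dimensional problem. They prove uniform integrability for the dual problem
from a stability theorem for H\"older's inequality, and recover the
Carleson--Chang level by maximizing over a family of indicator functions. Step 2
in the proof of Theorem~\ref{tail} can be viewed as a localized form of their
duality in which the dual function is constant. Localizing first removes the
need for the transport map, the dual problem, its uniform integrability and the
final maximization.

Section~\ref{prelim} lists the classical results that we use and contains the
reduction to the half-line. Theorem~\ref{thm1} is proved in
Section~\ref{estimate}, and Theorem~\ref{thm2} in Section~\ref{extremal}.
Neither the Adams inequality nor any result of \cite{CC,OM,HL,LS} is used in the
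proofs.

\section{Preliminaries}\label{prelim}

\subsection{Rearrangement and comparison}

For $1<\sigma<\infty$ the Laplacian is an isomorphism from
$W^{2,\sigma}(\Omega)\cap W^{1,\sigma}_0(\Omega)$ onto $L^\sigma(\Omega)$, see
\cite[Theorem 9.15 and Lemma 9.17]{GT}. By iteration, and by Poincar\'e's
inequality when $m$ is odd,
\begin{equation}\label{poincare}
\|u\|_\sigma\le C\|\nabla^mu\|_\sigma
\quad\mbox{for } u\in W^{m,p}_{\mathcal N}(\Omega),\ 1<\sigma\le p,
\end{equation}
where $C=C(\sigma,m,\Omega)$.

Let $R$ be given by $|B_R|=|\Omega|$. We write $v^*(r)$, $0<r<R$, for the radial
profile of the symmetric decreasing rearrangement of $|v|$. Thus, for every
Borel function $\Phi\ge0$,
\begin{equation}\label{equi}
\int_\Omega\Phi(|v|)\ud x
=|\Omega|\int_0^\infty\Phi\big(v^*(Re^{-t/n})\big)e^{-t}\ud t .
\end{equation}
We need the P\'olya--Szeg\H{o} inequality (see \cite{Kesavan}) and Talenti's
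comparison theorem \cite[Theorem 1]{Talenti}.

\begin{theorem}\label{classical}
\begin{itemize}
\item[$(i)$] If $v\in W^{1,p}_0(\Omega)$, then $v^*$ is locally absolutely
continuous on $(0,R]$, $v^*(R)=0$, and
\[
\omega_{n-1}\int_0^R|(v^*)'|^pr^{n-1}\ud r\le\|\nabla v\|_p^p .
\]
\item[$(ii)$] If $v\in W^{2,p}(\Omega)\cap W^{1,p}_0(\Omega)$, then for almost
every $r\in(0,R)$
\[
v^*(r)\le\int_r^Rs^{1-n}\int_0^s(\Delta v)^*(\tau)\,\tau^{n-1}\ud\tau\ud s .
\]
\end{itemize}
\end{theorem}

Talenti's theorem gives $(ii)$ when $\Delta v\in C_0^\infty(\Omega)$. The form
above follows by approximating $\Delta v$ in $L^p$, because $\Delta^{-1}$ and
rearrangement are both continuous in $L^p$.

\subsection{Hardy inequalities and reduction to the half-line}

Let $\mathcal K$ be the class of nondecreasing, locally absolutely continuous
functions $g$ on $[0,\infty)$ with $g(0)=0$ and $\|g'\|_{L^p(0,\infty)}\le1$.
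For $g\in\mathcal K$ and $\phi\ge0$, H\"older's inequality reads
\begin{equation}\label{holder}
\left(\int_0^\infty g'\phi\ud t\right)^q\le\int_0^\infty\phi^q\ud t .
\end{equation}
The choice $\phi=\chi_{(0,t)}$ gives $g^q(t)\le t$.

\begin{proposition}\label{reduction}
For each $u\in W^{m,p}_{\mathcal N}(\Omega)$ with $\|\nabla^mu\|_p\le1$ there is
$g\in\mathcal K$ such that
\begin{equation}\label{majorant}
\beta_0^{1/q}u^*(Re^{-t/n})\le g(t)\quad\mbox{for almost every }t>0 .
\end{equation}
Consequently, for every $A>0$,
\begin{equation}\label{split}
J(u)\le\int_\Omega e^{\min\{\beta_0|u|^q,\,A\}}\ud x
+|\Omega|\int_A^\infty e^{g^q(t)-t}\ud t .
\end{equation}
\end{proposition}

\begin{proof}
We define nonnegative functions $f_m,\dots,f_0$ on $(0,R)$, all extended by zero
for $r\ge R$. Set $f_m=(\Delta^{m/2}u)^*$ if $m$ is even, and
$f_m=-\big((\Delta^{(m-1)/2}u)^*\big)'$ if $m$ is odd. For $k=m,\dots,1$ and
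$0<r<R$ set
\[
f_{k-1}(r)=
\begin{cases}
\displaystyle r^{1-n}\int_0^rf_k(s)s^{n-1}\ud s
=r\int_0^1f_k(\tau r)\tau^{n-1}\ud\tau, & k\mbox{ even},\\[10pt]
\displaystyle\int_r^Rf_k(s)\ud s=r\int_1^\infty f_k(\tau r)\ud\tau,
& k\mbox{ odd}.
\end{cases}
\]
Then $(\Delta^ju)^*\le f_{2j}$ for $0\le 2j\le m$. Indeed, equality holds for
the largest such $j$, and Theorem~\ref{classical}$(ii)$ takes us from $j$ to
$j-1$. In particular $u^*\le f_0$, so \eqref{majorant} holds with
$g(t)=\beta_0^{1/q}f_0(Re^{-t/n})$.

To see that $g\in\mathcal K$, put
\[
N_k(f)=\left(\int_0^\infty|r^kf(r)|^p\,\frac{\mathrm dr}r\right)^{1/p}.
\]
Since $mp=n$, we have $\omega_{n-1}^{1/p}N_m(f_m)\le1$, by equimeasurability if
$m$ is even and by Theorem~\ref{classical}$(i)$ if $m$ is odd. Since
$N_k(f(\tau\,\cdot))=\tau^{-k}N_k(f)$, Minkowski's integral inequality gives the
Hardy inequalities
\[
N_{k-1}(f_{k-1})\le\frac{N_k(f_k)}{c_k}\quad(2\le k\le m),\qquad
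c_k=\begin{cases}n-k,& k\mbox{ even},\\ k-1,& k\mbox{ odd}.\end{cases}
\]
From \eqref{beta} and $\Gamma(x+1)=x\Gamma(x)$ we read off $b_1=\omega_{n-1}$
and $b_k=c_kb_{k-1}$, whence
\begin{equation}\label{product}
(\beta_0/n)^{1/q}=\omega_{n-1}^{1/p}\prod_{k=2}^mc_k .
\end{equation}
Finally, $g(0)=0$ and $g'(t)=\beta_0^{1/q}rf_1(r)/n\ge0$, where $r=Re^{-t/n}$.
Therefore
\[
\|g'\|_p=(\beta_0/n)^{1/q}N_1(f_1)\le\omega_{n-1}^{1/p}N_m(f_m)\le1 .
\]

By \eqref{equi} and \eqref{majorant}, the set $\{\beta_0|u|^q>A\}$ contributes
at most $|\Omega|\int_{\{g^q>A\}}e^{g^q-t}\ud t$ to $J(u)$. Since $g^q(t)>A$
forces $t>A$, we obtain \eqref{split}.
\end{proof}

\section{The Adams functional along concentrated sequences}\label{estimate}

\subsection{A uniform estimate of Carleson--Chang type}

The constant $\psi(p)+\gamma$ enters through the identity
\begin{equation}\label{psi}
\begin{aligned}
\int_0^1\big[1+\ln(s-s^q)\big]\ud s&=\int_0^1\ln(1-s^{q-1})\ud s\\
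&=-\sum_{k=1}^\infty\left(\frac1k-\frac1{k+p-1}\right)=-\psi(p)-\gamma .
\end{aligned}
\end{equation}
Here we expanded the logarithm, and used $q-1=1/(p-1)$ and the standard series
for $\psi$ \cite[Theorem 1.2.5]{AAR}. In this subsection the constants implied
by $O(\cdot)$, and the meaning of ``large'', depend only on $p$.

\begin{theorem}\label{tail}
Let $p>1$. For all large $A$ and all $g\in\mathcal K$,
\[
\int_A^\infty e^{g^q(t)-t}\ud t\le e^{\psi(p)+\gamma}
+O\left(\frac{\ln^2A}A\right).
\]
\end{theorem}

\begin{proof}
Consider the closed set $E=\{t\ge A:\ g^q(t)\ge t-2\ln t\}$. The integral over
$[A,\infty)\setminus E$ is at most $\int_A^\infty t^{-2}\ud t=1/A$. So we may
assume that $|E|>0$, and it suffices to bound
\[
I=\int_Ee^{g^q(t)-t}\ud t .
\]
Let $a=\min E$ and $\eta=2(\ln a)/a$. Since $(\ln t)/t$ decreases for $t\ge e$,
we have $\eta\le2(\ln A)/A$ and
\begin{equation}\label{near}
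(1-\eta)t\le g^q(t)\le t\quad\mbox{for }t\in E.
\end{equation}

\noindent\emph{Step 1: $g$ is almost constant on $E$.}
Let $t\in E$ and $\lambda=a/t\le1$. Apply \eqref{holder} with
$\phi=a^{-1/q}\chi_{(0,a)}+t^{-1/q}\chi_{(0,t)}$. By \eqref{near} and the
convexity of $x\mapsto x^q$,
\begin{align*}
2^q(1-\eta)\le\left(\frac{g(a)}{a^{1/q}}+\frac{g(t)}{t^{1/q}}\right)^q
&\le(1+\lambda^{1/q})^q+1-\lambda\\
&\le2^{q-1}(1+\lambda)+1-\lambda .
\end{align*}
That is, $(2^{q-1}-1)(1-\lambda)\le2^q\eta$. For large $A$ this gives
$t=a(1+O(\eta))$. Hence $E$ is compact and, by \eqref{near},
\begin{equation}\label{flat}
g=a^{1/q}\big(1+O(\eta)\big)\quad\mbox{on }E .
\end{equation}

\noindent\emph{Step 2: the entropy bound.}
Introduce a probability density, its tail, and the corresponding mean of $g$:
\[
\rho(t)=\frac1I\,e^{g^q(t)-t}\chi_E(t),\qquad
F(t)=\int_t^\infty\rho(s)\ud s,\qquad M=\int_Eg\rho\ud t .
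\]
By Fubini's theorem, $\int_Et\rho\ud t=\int_0^\infty F\ud t$ and
$M=\int_0^\infty g'F\ud t$. Thus $M^q\le\int_0^\infty F^q\ud t$ by
\eqref{holder}. The substitution $s=F(t)$ carries $\rho\ud t$ to Lebesgue
measure on $(0,1)$; in particular $0<F<1$ almost everywhere on $E$. Using
$x\ge1+\ln x$ with $x=(F-F^q)/\rho$ on $E$, and then \eqref{psi}, we get
\begin{align*}
\int_Et\rho\ud t-M^q&\ge\int_0^\infty(F-F^q)\ud t\\
&\ge\int_E\big[1+\ln(F-F^q)-\ln\rho\big]\rho\ud t\\
&=-\psi(p)-\gamma+\ln I+\int_E(t-g^q)\rho\ud t .
\end{align*}
All these integrals are finite, since $E$ is compact. After cancellation,
\begin{equation}\label{entropy}
\ln I\le\psi(p)+\gamma+\int_Eg^q\rho\ud t-M^q .
\end{equation}

\noindent\emph{Step 3: conclusion.}
Write $g=M(1+\xi)$ on $E$, so that $\int_E\xi\rho\ud t=0$. By \eqref{flat},
$M^q=O(a)$ and $\xi=O(\eta)$. Taylor's formula gives
\[
\int_Eg^q\rho\ud t-M^q=M^q\int_E\big[(1+\xi)^q-1-q\xi\big]\rho\ud t
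=O(a\eta^2).
\]
Since $a\eta^2=4(\ln^2a)/a\le4(\ln^2A)/A$ for $A\ge e^2$, the theorem follows
from \eqref{entropy}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Assume \eqref{conc} and fix $\sigma\in(1,p)$. For every $r>0$, H\"older's
inequality on $\Omega\cap B_r(x_0)$ and on $\Omega\setminus B_r(x_0)$ gives
\[
\limsup_{i\to\infty}\|\nabla^mu_i\|_\sigma\le|B_r|^{\frac1\sigma-\frac1p}.
\]
Hence $\|\nabla^mu_i\|_\sigma\to0$, and $u_i\to0$ in measure by
\eqref{poincare}.

Now assume only that $u_i\to0$ in measure. Apply \eqref{split} to $u_i$, with a
fixed large $A$. The first integral tends to $|\Omega|$ by bounded convergence,
and Theorem~\ref{tail} bounds the second. Thus
\[
\limsup_{i\to\infty}J(u_i)\le|\Omega|\left(1+e^{\psi(p)+\gamma}
+O\left(\frac{\ln^2A}A\right)\right),
\]
and \eqref{level} follows on letting $A\to\infty$. \qed

\section{Proof of Theorem \ref{thm2}}\label{extremal}

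In this section $m=2$, $p=n/2\ge30$, and $\Omega=B_R$ is centered at the origin.
The supremum $S$ is finite by \eqref{split} and Theorem~\ref{tail}. We first
show that it lies above the level \eqref{level}.

\begin{lemma}\label{test}
We have $S>|B_R|\left(1+e^{\psi(p)+\gamma}\right)$.
\end{lemma}

\begin{proof}
Take
\[
u(x)=c\left(1-(|x|/R)^{n\varepsilon}\right),\qquad
\varepsilon=\frac2{3p(p-1)} .
\]
The second derivatives of $u$ are $O(|x|^{n\varepsilon-2})$, so
$u\in W^{2,p}_{\mathcal N}(B_R)$. We choose $c>0$ so that
\[
\|\Delta u\|_p=c\,n\varepsilon\,(n\varepsilon+n-2)
\left(\frac{\omega_{n-1}}{np\varepsilon}\right)^{1/p}=1 .
\]
By \eqref{equi} and \eqref{product},
$J(u)=|B_R|\int_0^\infty e^{w^q(t)-t}\ud t$, where
\[
w(t)=\frac{(p\varepsilon)^{1/p}}{1+q\varepsilon}\cdot
\frac{1-e^{-\varepsilon t}}\varepsilon
\ \ge\ (p\varepsilon)^{1/p}\,t\,e^{-q\varepsilon-\varepsilon t/2}.
\]
Here we used $1+z\le e^z$ and $1-e^{-z}\ge ze^{-z/2}$ for $z\ge0$. Substitute
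$t=6(p-1)y$, so that $p\varepsilon t=4y$. Then
\[
w^q-t\ \ge\ t\ln\frac{w^q}t\ \ge\ 6y\ln(4y)-12y^2-\frac{4qy}{p-1}=:h(y).
\]
With respect to the probability density $\nu(y)=2(1-y)$ on $(0,1)$, the
functions $y$, $y^2$, $y\ln y$ and $\ln\nu$ have means $\frac13$, $\frac16$,
$-\frac5{18}$ and $\ln2-\frac12$, respectively. By Jensen's inequality,
\[
\ln\int_0^1e^{h}\ud y\ge\int_0^1(h-\ln\nu)\,\nu\ud y
=\ln8-\frac{19}6-\frac{4q}{3(p-1)} .
\]
Since $e^{19/6}=23.72\ldots<24$ and $q\le9/8$, it follows that
\[
\frac{J(u)}{|B_R|}>2(p-1)e^{-\frac{4q}{3(p-1)}}
\ge2(p-1)-\frac{8q}3\ge2p-5 .
\]
On the other hand, $\psi(p)\le\ln\Gamma(p+1)-\ln\Gamma(p)=\ln p$ by the
convexity of $\ln\Gamma$, and $e^\gamma=1.78\ldots<9/5$. Hence
$1+e^{\psi(p)+\gamma}<1+9p/5\le2p-5$, because $p\ge30$.
\end{proof}

The remaining step is a form of Lions' concentration-compactness argument
\cite{Lions,dOM}. Proposition~\ref{reduction} allows us to give it directly.

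\begin{proof}[Proof of Theorem \ref{thm2}]
Let $(u_i)$ be a maximizing sequence, and let $g_i\in\mathcal K$ correspond to
$u_i$ as in Proposition~\ref{reduction}. The sequence is bounded in
$W^{2,p}(B_R)$. Passing to a subsequence, we may assume that $u_i\to u_0$ weakly
in $W^{2,p}_{\mathcal N}(B_R)$ and almost everywhere. Then
$\|\Delta u_0\|_p\le1$, and $u_0\ne0$ by Theorem~\ref{thm1} and
Lemma~\ref{test}.

By Fatou's lemma there are therefore $\delta,T>0$ such that, for all large $i$,
\[
\big|\{\beta_0^{1/q}|u_i|>\delta\}\big|>|B_R|e^{-T}.
\]
As $g_i$ is nondecreasing, \eqref{equi} and \eqref{majorant} force
$g_i(T)>\delta$. H\"older's inequality now gives
$\int_0^T(g_i')^p\ud t\ge\kappa:=\delta^pT^{1-p}$, and then
\[
g_i(t)\le T^{1/q}+(1-\kappa)^{1/p}\,t^{1/q}\quad\mbox{for }t\ge T .
\]
Thus there are $\theta<1$ and $A_0$, independent of $i$, such that
$g_i^q(t)\le\theta t$ for $t\ge A_0$ and all large $i$. Letting $i\to\infty$ in
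\eqref{split}, we find by bounded convergence that
\[
S\le J(u_0)+|B_R|\int_A^\infty e^{-(1-\theta)t}\ud t
\quad\mbox{for every }A\ge A_0 .
\]
Letting $A\to\infty$, we conclude that $J(u_0)=S$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Adams}
{\sc D.~R. Adams}, {\em A sharp inequality of J. Moser for higher order
derivatives}, Ann. of Math. (2), 128 (1988), pp.~385--398.

\bibitem{AAR}
{\sc G.~E. Andrews, R.~Askey, and R.~Roy}, {\em Special Functions}, Cambridge
University Press, Cambridge, 1999.

\bibitem{Beckner}
{\sc W.~Beckner}, {\em Sharp Sobolev inequalities on the sphere and the
Moser--Trudinger inequality}, Ann. of Math. (2), 138 (1993), pp.~213--242.

\bibitem{CL}
{\sc E.~Carlen and M.~Loss}, {\em Competing symmetries, the logarithmic HLS
inequality and Onofri's inequality on $S^n$}, Geom. Funct. Anal., 2 (1992),
pp.~90--104.

\bibitem{CC}
{\sc L.~Carleson and S.-Y.~A. Chang}, {\em On the existence of an extremal
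function for an inequality of J. Moser}, Bull. Sci. Math. (2), 110 (1986),
pp.~113--127.

\bibitem{OM}
{\sc J.~F. de~Oliveira and A.~C. Macedo}, {\em Estimate for concentration level
of the Adams functional and extremals for Adams-type inequality},
arXiv:2106.06760, 2021.

\bibitem{DM}
{\sc A.~DelaTorre and G.~Mancini}, {\em Improved Adams-type inequalities and
their extremals in dimension $2m$}, Commun. Contemp. Math., 23 (2021), Paper
No.~2050043.

\bibitem{dOM}
{\sc J.~M. do~\'O and A.~C. Macedo}, {\em Concentration-compactness principle
for an inequality by D. Adams}, Calc. Var. Partial Differential Equations, 51
(2014), pp.~195--215.

\bibitem{Flucher}
{\sc M.~Flucher}, {\em Extremal functions for the Trudinger--Moser inequality in
2 dimensions}, Comment. Math. Helv., 67 (1992), pp.~471--497.

\bibitem{GGS}
{\sc F.~Gazzola, H.-C. Grunau, and G.~Sweers}, {\em Optimal Sobolev and
Hardy--Rellich constants under Navier boundary conditions}, Ann. Mat. Pura
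Appl. (4), 189 (2010), pp.~475--486.

\bibitem{GT}
{\sc D.~Gilbarg and N.~S. Trudinger}, {\em Elliptic Partial Differential
Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{HL}
{\sc S.~Hudson and M.~Leckband}, {\em Extremals for a Moser--Jodeit exponential
inequality}, Pacific J. Math., 206 (2002), pp.~113--128.

\bibitem{Kesavan}
{\sc S.~Kesavan}, {\em Symmetrization and Applications}, World Scientific,
Hackensack, NJ, 2006.

\bibitem{LS}
{\sc J.~Li and W.~Sun}, {\em A dual variational principle for the
Moser--Trudinger inequality: existence, uniqueness and stability of extremals},
arXiv:2610.25375, 2026.

\bibitem{Lin}
{\sc K.-C. Lin}, {\em Extremal functions for Moser's inequality}, Trans. Amer.
Math. Soc., 348 (1996), pp.~2663--2671.

\bibitem{Lions}
{\sc P.-L. Lions}, {\em The concentration-compactness principle in the calculus
of variations. The limit case. I}, Rev. Mat. Iberoamericana, 1 (1985),
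pp.~145--201.

\bibitem{LY}
{\sc G.~Lu and Y.~Yang}, {\em Adams' inequalities for bi-Laplacian and extremal
functions in dimension four}, Adv. Math., 220 (2009), pp.~1135--1170.

\bibitem{Moser}
{\sc J.~Moser}, {\em A sharp form of an inequality by N. Trudinger}, Indiana
Univ. Math. J., 20 (1970/71), pp.~1077--1092.

\bibitem{Talenti}
{\sc G.~Talenti}, {\em Elliptic equations and rearrangements}, Ann. Scuola
Norm. Sup. Pisa Cl. Sci. (4), 3 (1976), pp.~697--718.

\bibitem{Tarsi}
{\sc C.~Tarsi}, {\em Adams' inequality and limiting Sobolev embeddings into
Zygmund spaces}, Potential Anal., 37 (2012), pp.~353--385.

\end{thebibliography}
\end{document}
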